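\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cut}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\partial\bar\partial}

\begin{document}

\title{Grothendieck's theorem for intersections of Hardy-type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a $w^*$-Dirichlet algebra, and let $F$ be an arbitrary unimodular
function. The dual of $A\cap F\overline{A}$ has cotype $2$, and every operator
from this dual to a Hilbert space is absolutely summing. The constants are
absolute.

Thus, Bourgain's theorems about $H^\infty$ hold for the bounded functions in
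every coinvariant subspace of the shift, and for polynomials with a weighted
uniform norm on any compact subset of the circle or the line. The same proof
covers the algebra $H^\infty$ of every Denjoy domain.
\end{abstract}
\maketitle

\section{Introduction}

Recall that a Banach space $Y$ has \emph{cotype} $2$ if
$\sum\|y_j\|^2\le c_Y^2\,\E\|\sum\eps_jy_j\|^2$ for all finite families in $Y$,
the $\eps_j$ being independent random signs. An operator $T$ defined on $Y$ is
\emph{$p$-summing} if
$\sum\|Ty_j\|^p\le\pi_p(T)^p\sup_{\|y^*\|\le1}\sum|y^*(y_j)|^p$.
The following statements are classical for $X=L^\infty$, and Bourgain \cite{B}
proved them for $X=H^\infty$.
\begin{enumerate}
\item[i)] The space $X^*$ has cotype $2$.
\item[ii)] Every operator from $X^*$ to $\ell^2$ is $1$-summing (Grothendieck's
theorem). Also, every operator from $X$ to $L^1$ is $2$-summing.
\end{enumerate}
These results are among the principal applications of interpolation of Hardy
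spaces at the endpoint $p=\infty$, see \cite{K,P}.

Kislyakov and Zlotnikov \cite{KZ1} extended the endpoint interpolation theory to
intersections $C\cap D$ of two modules over algebras of Hardy type. One of their
two basic examples is the coinvariant subspace of the shift,
$H^\infty\cap\theta\overline{H^\infty}$, with $\theta$ inner. Their theorem
requires a compatibility condition on $C$ and $D$, and they single out as
difficult the case where $\theta$ is replaced by a general unimodular function.
In \cite{KZ2} they proved Grothendieck's theorem for a \emph{single} module. Here
we prove it for the intersection of two modules over mutually conjugate
algebras, and no compatibility condition is needed.

\begin{theorem*}
Statements {\rm i)} and {\rm ii)} hold with absolute constants for the following
spaces{\rm:}
\begin{enumerate}
\item[(a)] $A\cap F\overline A$, where $A$ is any $w^*$-Dirichlet algebra and $F$
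is any unimodular function{\rm;} in particular,
$H^\infty\cap\theta\overline{H^\infty}$ for every inner $\theta${\rm;}
\item[(b)] the polynomials of degree at most $N$ with the norm $\max_K w|p|$,
where $K$ is a compact subset of the circle or the line with more than $N$
points, and $w$ is a positive continuous function on $K${\rm;}
\item[(c)] $H^\infty(\Omega)$, where $\Omega$ is any Denjoy domain, i.e., a
domain whose complement in the Riemann sphere lies on a circle.
\end{enumerate}
\end{theorem*}

The cases known to us are those that reduce to $H^\infty$ by means of a
projection. For polynomials with $K=\T$ and $w=1$, such a projection was found by
Bourgain and Pe{\l}czy\'nski (see \cite[III.E]{W}); for Denjoy domains with
homogeneous boundary, by Carleson \cite{C}. In general, two obstacles appear.
First, $A\cap F\overline A$ is not stable under multiplication by outer
functions, so the usual analytic cut-offs lead out of the space. Second, the
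passage from interpolation to i) and ii) involves a change of density. This turns
$\theta$ into a general $F$, for which the interpolation theorem of \cite{KZ1}
can fail (see Subsection \ref{generalF}).

We prove instead an interpolation estimate for random sums, Theorem \ref{main}.
Our cut-offs are smooth homogeneous functions that preserve real values and are
holomorphic near them. The failure of holomorphy elsewhere is absorbed by a
plurisubharmonic function dominated by the norm of the \emph{real part} of its
argument. To keep the errors small, we compare a random element of the
annihilator with many independent copies of itself.

Three ingredients are borrowed. Plurisubharmonic majorants were used for
conjugate function inequalities by Pichorides and Cole (see \cite{G2}). Estimating
a nonholomorphic expression through its Laplacian is the idea of Wolff's proof of
the corona theorem (see \cite[Chapter VIII]{Ga}). The deduction of Grothendieck's
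theorem from a truncation of Rademacher sums is standard (see \cite{DJT,K}). The
question from \cite{KZ1} about tori of dimension greater than two is not treated
here.

\section{The precise statement and some examples}

Let $\mu$ be a probability measure, and let $A\subset L^\infty(\mu)$ be a
\emph{$w^*$-Dirichlet algebra}. This means that $A$ is a $w^*$-closed unital
algebra, $\mu$ is multiplicative on $A$, and $A+\overline A$ is $w^*$-dense in
$L^\infty(\mu)$. Put $A_0=\{b\in A:\int b\,d\mu=0\}$. We use only two facts about
$A$, both elementary for $A=H^\infty(\T)$.
\begin{enumerate}
\item[(D1)] A function $f\in L^\infty(\mu)$ lies in $A$ if and only if
$\int fb\,d\mu=0$ for all $b\in A_0$.
\item[(D2)] If $\Psi$ is continuous and plurisubharmonic on $\C^d$ and
$h\in A^d$, then $\Psi(\int h\,d\mu)\le\int\Psi(h)\,d\mu$.
\end{enumerate}
For (D1) and for Jensen's inequality $\log|\int f|\le\int\log|f|$, $f\in A$, see
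\cite{SW}. Jensen's inequality implies (D2) by Bremermann's theorem (see
\cite{G2}): on every compact set, $\Psi$ is a uniform limit of finite maxima of
functions $t\log|p|$ with $t>0$ and $p$ entire.

Suppose that to each point $x$ we assign a \emph{real}-linear subspace $L_x$ of
$\C$, and that the orthogonal projection $\pi_x\colon\C\to L_x$ is measurable in
$x$. We shall work with the real Banach space
\[
A_L=\{f\in A:\ f(x)\in L_x\text{ a.e.}\}.
\]
In the next definition, $X$ is a real-linear space of bounded complex functions,
and $\E$ is the average over $\eps\in\mathcal E=\{-1,1\}^m$.

\smallskip
\textbf{Property (G)}. There is a constant $c\ge1$ such that, whenever
$f_1,\dots,f_m\in X$ satisfy $\sum|f_j|^2\le1$ and $\lambda\ge1$, we can write
\[
\sum_j\eps_jf_j=g_\eps+h_\eps,\qquad g_\eps,h_\eps\in X,\qquad
|g_\eps|\le c\lambda,\qquad (\E|h_\eps|^2)^{1/2}\le c/\lambda .
\]
All these inequalities are pointwise (a.e.\ if $X\subset L^\infty(\mu)$).
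\smallskip

In the language of interpolation, such sums form a bounded subset of
$(X(L^2),X(L^\infty))_{1/2,\infty}$. Here is the main result.

\begin{theorem}\label{main}
For every $w^*$-Dirichlet algebra $A$ and every measurable field $L$, the space
$A_L$ has Property {\rm(G)} with an absolute constant.
\end{theorem}

Statements i) and ii) follow from Property (G) by the next lemma, which is proved
at the end of this section. The sign $\lesssim$ denotes an inequality with an
absolute constant; in particular, this constant never depends on a dimension.

\begin{lemma}\label{conseq}
Let $X$ be a closed complex subspace of $L^\infty(\mu)$ or of
$\ell^\infty(\Omega)$ that has Property {\rm(G)} with a constant $c$.
\begin{enumerate}
\item[(1)] The space $X^*$ has cotype $2$ with constant at most $4c^2$.
\item[(2)] If $Y$ has cotype $2$, then $\pi_2(T)\le4c^2c_Y^2\|T\|$ for every
finite rank operator $T\colon X\to Y$. If $Y$ also has the bounded approximation
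property {\rm(}for instance, $Y=L^1${\rm)}, then all operators from $X$ to $Y$
are $2$-summing.
\item[(3)] We have $\pi_1(T)\lesssim c^2\|T\|$ for every
$T\colon X^*\to\ell^2$.
\end{enumerate}
\end{lemma}

Taking $L_x=\C$ for all $x$, we recover the known case $X=A$. Now we check that
the spaces (a)--(c) of the Introduction have Property (G).

\subsection{Intersections of two modules}
The space $X=A\cap F\overline A$ carries the conjugate-linear involution
$f^*=F\bar f$. Its fixed points form the space $A_L$ with
$L_x=\{\zeta\in\C:\zeta=F(x)\bar\zeta\}$. Every $f\in X$ can be written as
\begin{equation}\label{split}
f=\frac{f+f^*}{2}+i\,\frac{f-f^*}{2i},
\end{equation}
where both fractions lie in $A_L$ and do not exceed $|f|$ in modulus. Hence $X$
has Property (G) with twice the constant of Theorem \ref{main}.

\subsubsection{Toeplitz kernels}\label{generalF}
On the circle, $X$ consists of the bounded functions in the kernel of the Toeplitz
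operator with symbol $\overline{zF}$. Up to a unimodular factor, these spaces
include all intersections of a $w^*$-closed $H^\infty$-module with a $w^*$-closed
$\overline{H^\infty}$-module, apart from the degenerate cases where one of the
modules is $\chi_eL^\infty$ (see \cite[Chapter V]{G1}).

In this generality the $K$-closedness theorem of \cite{KZ1} is unavailable.
Indeed, let $g=(1-z)^{-1/4}$ and $F=g/\bar g$. If $f\in H^2\cap F\overline{H^2}$,
then $f/g\in H^2\cap\overline{H^2}$. So $H^2\cap F\overline{H^2}=\C g$, while
$X=\{0\}$. The $K$-closedness of this couple in $(L^2,L^\infty)$ would bound
$\|g\|_2$ by a fixed multiple of $\|g\chi_{\{|g|>t\}}\|_2$ for all $t$, which is
impossible.

\subsubsection{Polynomials with a weight}
Let $\mathcal P_N$ denote the polynomials of degree at most $N$. If $w$ is
continuous and positive on all of $\T$, and $O$ is the outer function with
$|O|=w$, then $O\mathcal P_N=H^\infty\cap F\overline{H^\infty}$ with
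$F=z^NO/\overline O$. Thus $w\mathcal P_N$ has Property (G).

For a compact set $K\subset\T$, choose positive continuous functions $w_k$ on $\T$
decreasing to $w\chi_K$. If $w^2\sum|p_j|^2\le1$ on $K$, then
$w_k^2\sum|p_j|^2\le4$ on $\T$ for some $k$. We take the decomposition for the
weight $w_k$ and restrict it to $K$. The case of $K\subset\R$ reduces to this one,
because $(x+i)^{-N}\mathcal P_N$ is the space of polynomials of degree at most $N$
in $(x-i)/(x+i)$.

\subsection{Denjoy domains}
After a M\"obius transformation, $\Omega=\widehat\C\setminus K$ with $K$ a proper
closed subset of $\T$. Consider the involution $f^*(z)=\overline{f(1/\bar z)}$ on
$H^\infty(\Omega)$. By the reflection principle, restriction to the disk
identifies its fixed points with $A_L$, where $A=H^\infty(\T)$, $L_x=\C$ for
$x\in K$, and $L_x=\R$ for $x\notin K$. The splitting \eqref{split} preserves the
inequality $\sup_\Omega\sum|f_j|^2\le1$. The bounds that Theorem \ref{main} gives
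on $\T$ extend to $\Omega$ by the maximum principle and symmetry. So
$H^\infty(\Omega)$ has Property (G).

\subsection{Proof of Lemma \ref{conseq}}
(1) Given $u_1,\dots,u_m\in X^*$, let $M$ be the supremum of $|\sum u_j(f_j)|$
over all families with $\sum|f_j|^2\le1$. Clearly,
$M\ge(\sum\|u_j\|^2)^{1/2}$. With $u_\eps=\sum\eps_ju_j$, we have
\[
\sum_ju_j(f_j)=\E\,u_\eps(g_\eps)+\sum_ju_j(\E\,\eps_jh_\eps).
\]
By Bessel's inequality, $\sum_j|\E\,\eps_jh_\eps|^2\le(c/\lambda)^2$. Therefore,
$M\le c\lambda\,\E\|u_\eps\|+cM/\lambda$, and we take $\lambda=2c$.

(2) For subspaces of $L^\infty$, the supremum in the definition of $\pi_2$ equals
$\|\sum|f_j|^2\|_\infty$. Hence Property (G) gives
$\pi_2(T)\le c_Y\big(c\lambda\|T\|+c\lambda^{-1}\pi_2(T)\big)$. If $T$ has finite
rank, then $\pi_2(T)<\infty$, and we take $\lambda=2cc_Y$. The estimate passes to
pointwise limits of bounded nets of finite rank operators.

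(3) Suppose that $u_1,\dots,u_N\in X^*$ and $\sum|u_k(f)|\le\|f\|$ on $X$. By (2),
the operator $f\mapsto(u_k(f))\in\ell^1_N$ has $2$-summing norm $\lesssim c^2$. By
Pietsch's theorem, it extends to the ambient $L^\infty$-space with norm
$\lesssim c^2$. So the $u_k$ are restrictions of functionals $\tilde u_k$ with
$\sum|\tilde u_k(f)|\lesssim c^2\|f\|_\infty$. The dual of $L^\infty$ is an
$L^1$-space. Applying the classical Grothendieck theorem to the composition of $T$
with the restriction map, we get $\sum\|Tu_k\|\lesssim c^2\|T\|$. \qed

\section{Proof of the main theorem}

For vectors in $\C^d$, we write $Z\cdot W=\sum Z_jW_j$ and $Q(Z)=Z\cdot Z$. Norms,
distances, and orthogonality refer to the Hermitian structure. Let
$\mathcal R=\{\zeta x:\zeta\in\C,\ x\in\R^d\}$, and put
\[
\kappa(Z)=\dist(Z,\mathcal R)/|Z|,\qquad Z\ne0 .
\]
If $|\zeta|=1$, then $2|\im\zeta Z|^2=|Z|^2-\re\zeta^2Q(Z)$. Hence
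$2\kappa(Z)^2=1-|Q(Z)|/|Z|^2$. Since $Q$ and the norm are multiplicative on tensor
products,
\begin{equation}\label{tensor}
\kappa(Z\otimes W)\ge\max\{\kappa(Z),\kappa(W)\}.
\end{equation}
We shall often substitute a holomorphic function of one variable for $Z$. The
symbols $\partial$, $\bar\partial$, and the prime then refer to that variable.

\subsection{Cut-off functions}
Fix a smooth real function $\phi$ on $[0,1]$ that equals $0$ on $[0,\frac14]$ and
$1$ on $[\frac12,1]$. For $Z\ne0$, put
\[
\Gamma(Z)=\phi\big(|Q(Z)|/|Z|^2\big)\,Q(Z)^{-2}.
\]
Then $\Gamma(\zeta Z)=\zeta^{-4}\Gamma(Z)$, and $\Gamma=Q^{-2}$ is holomorphic
where $\kappa<\frac12$. Since $\Gamma$ is a fixed smooth function of $Q(Z)$ and
$|Z|^2$, its differentials satisfy
\begin{equation}\label{gamma}
\|d^k\Gamma(Z)\|\lesssim|Z|^{-4-k},\qquad k=0,1,2 .
\end{equation}
For $Z=(a,W)\in\C\times\C^{d-1}$, we truncate $a$ at the level $|W|$ by the formula
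\[
\cut(a,W)=a-a^5\Gamma(Z),\qquad \cut(0)=0 .
\]
The function $\cut$ is continuous, is real on real vectors, and satisfies
$\cut(\zeta Z)=\zeta\cut(Z)$ for $\zeta\in\C$. This has two consequences. First, if
all coordinates of $Z$ lie in a real-linear subspace of $\C$, then so does
$\cut(Z)$. Second, $\cut(Z(z))$ is smooth for every holomorphic $Z(z)$, because a
power of $z-z_0$ can be factored out at an isolated zero $z_0$.

\begin{lemma}\label{cutoff}
Let $Z=(a,W)$ be holomorphic. At a point where $Z\ne0$, put $\tau=|a|/|Z|$, and let
$\chi=1$ if $\kappa(Z)\ge\frac12$ and $\chi=0$ otherwise. Then
$\kappa(Z)\le|W|/|Z|$, and
\begin{align*}
&\text{\rm(T1)}\quad |\cut(Z)-a|\lesssim\tau^4|a|,\qquad |\cut(Z)|\lesssim|W|,\qquad
|\partial\cut(Z)|\lesssim\frac{|W|}{|Z|}|Z'|;\\
&\text{\rm(T2)}\quad |\bar\partial\cut(Z)|\lesssim\chi\tau^4|Z'|,\qquad
|\lap\cut(Z)|\lesssim\chi\tau^4\frac{|Z'|^2}{|Z|}.
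\end{align*}
\end{lemma}

\begin{proof}
The bound for $\kappa$ holds because $(a,0)\in\mathcal R$. The first inequality in
(T1) follows from \eqref{gamma}, and so do the other two if $|W|\ge|Z|/2$. If
$|W|<|Z|/2$, then $\kappa(Z)<\frac12$ and $|Q(Z)|>|Z|^2/2$. In this case we use the
identity
\[
\cut(Z)=Q(W)\,\frac{a\,(Q(Z)+a^2)}{Q(Z)^2}.
\]
For (T2), observe that $\bar\partial\cut=-a^5\bar\partial\Gamma$ and
$\lap\cut=-5a^4a'\bar\partial\Gamma-a^5\lap\Gamma$. Both expressions vanish where
$\kappa<\frac12$; elsewhere we apply \eqref{gamma} and the relation $\lap Z=0$.
\end{proof}

\subsection{A plurisubharmonic function}
For a holomorphic $Z$, put $\sigma=\dist(Z',\C Z)/|Z'|$ and
\[
\rho[Z]=\max\{\kappa(Z),\sigma\}^8\,\frac{|Z'|^2}{|Z|},
\]
with $\rho[Z]=0$ at the zeros of $Z$ and $Z'$. This quantity will dominate all the
errors produced by the cut-offs. The next lemma controls it in terms of the real
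part of $Z$ alone.

\begin{lemma}\label{psh}
There is a continuous function $\Phi$ on $\C^d$ such that
$0\le\Phi(Z)\lesssim|\re Z|$ and
\[
\lap\,\Phi(Z)\ge\rho[Z]
\]
in the sense of distributions, for every function $Z$ holomorphic in a disk.
\end{lemma}

\begin{proof}
Write $Z=x+iy$, and let $q$ be a square root of $Q(Z)$. For $x\ne0$, put
\[
\xi=|x|,\qquad e=x/\xi,\qquad \omega=1-|Z\cdot e|^2/|Z|^2,
\]
\[
\Phi_1=\xi,\qquad \Phi_2=\big(\xi^2+(\re q)^2\big)^{1/2},\qquad
\Phi_3=\xi^2\omega^4/|Z| .
\]
We have $2(\re q)^2=|Q|+\re Q\le|Z|^2+\re Q=2\xi^2$. So the three functions are
single-valued, do not exceed $\sqrt2\,\xi$, and extend continuously by $0$ to
$\{x=0\}$.

Now let $Z$ be holomorphic and nonconstant. We first compute at a point where
$x\ne0$ and $q$ has a holomorphic branch (if $Q(Z)\equiv0$, we take $q=0$). Put
\[
\eta=\dist(Z',\C e),\qquad \beta=|Z'|/|Z| .
\]
The sine of the angle between the complex lines $\C Z$ and $\C e$ is
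$\sqrt\omega$. Hence $\kappa(Z)\le\sqrt\omega$ and
$\sigma\le\sqrt\omega+\eta/|Z'|$. Since $\eta\le|Z'|$ and $\xi\le|Z|$, we obtain
\begin{equation}\label{rho}
\rho[Z]\lesssim\frac{\omega^4|Z'|^2}{|Z|}+\frac{\eta^2}{\xi}.
\end{equation}

\emph{The function $\Phi_1$.} From $\partial x=Z'/2$ and $\lap x=0$ we get
\begin{equation}\label{phi1}
\lap\Phi_1=\frac{\eta^2}{4\xi},\qquad |\partial e|=\frac{\eta}{2\xi},\qquad
|\lap e|\lesssim\frac{\eta|Z'|}{\xi^2}.
\end{equation}
The last estimate comes from expanding the identity $\lap(\xi e)=0$.

\emph{The function $\Phi_2$.} This is the function $\Phi_1$ for the extended
vector $\widetilde Z=(Z,q)$. So, with $\tilde x=\re\widetilde Z$,
\[
\lap\Phi_2=\frac{\dist(\widetilde Z',\C\tilde x)^2}{4|\tilde x|}.
\]
The linear functional $\ell(v,v_0)=Z\cdot v-qv_0$ has norm at most $\sqrt2|Z|$.
Differentiating $q^2=Z\cdot Z$, we see that $\ell(\widetilde Z')=0$. On the other
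hand, $2\ell(\tilde x)=|Z|^2-|Q|$. Since
\[
|Z|^4-|Q|^2=4\big(|x|^2|y|^2-(x\cdot y)^2\big)=4\xi^2\omega|Z|^2,
\]
it follows that $\ell(\tilde x)\ge\xi^2\omega$. Thus, the sine of the angle between
$\C\tilde x$ and $\C\widetilde Z'$ is at least
$\xi^2\omega/(\sqrt2|Z||\tilde x|)$. Using $|\widetilde Z'|\ge|Z'|$ and
$|\tilde x|\le\sqrt2\,\xi$, we arrive at
\begin{equation}\label{phi2}
\lap\Phi_2\ge\tfrac1{24}\,\xi\omega^2\beta^2 .
\end{equation}

\emph{The function $\Phi_3$.} Regard $\omega$ as a smooth function of the pair
$(Z,e)$, homogeneous of degree $0$ in $Z$. By \eqref{phi1} and the chain rule,
\[
|\partial\omega|\lesssim\beta+\eta/\xi,\qquad
|\partial\omega|^2+|\lap\omega|\lesssim\beta^2+\eta|Z'|/\xi^2 .
\]
Therefore, $k=\omega^4/|Z|$ satisfies
\[
|\partial k|\lesssim\frac{\omega^2}{|Z|}\Big(\beta+\frac\eta\xi\Big),\qquad
|\lap k|\lesssim\frac{\omega^2}{|Z|}\Big(\beta^2+\frac{\eta|Z'|}{\xi^2}\Big).
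\]
Next, $\Phi_3=\xi^2k$, where $\lap(\xi^2)=|Z'|^2/2$ and
$|\partial(\xi^2)|\le\xi|Z'|$. Hence, with absolute constants $c_1,c_2$,
\begin{equation}\label{phi3}
\begin{aligned}
\lap\Phi_3&\ge\frac{\omega^4|Z'|^2}{2|Z|}
-c_1\Big(\xi\omega^2\beta^2+\frac{\omega^2|Z'|\eta}{|Z|}\Big)\\
&\ge\frac{\omega^4|Z'|^2}{4|Z|}-c_2\Big(\xi\omega^2\beta^2+\frac{\eta^2}{\xi}\Big).
\end{aligned}
\end{equation}

By \eqref{rho}--\eqref{phi3}, some combination $\Phi$ of $\Phi_1,\Phi_2,\Phi_3$
with positive absolute coefficients satisfies $\lap\Phi(Z)\ge\rho[Z]$ at the points
under consideration. The continuous function $\Phi(Z)$ is then subharmonic in the
entire disk: the isolated zeros of $Q(Z)$ are removable, and at the points where
$x=0$ it attains its minimum. The exceptional points form a closed set of zero
area, so the Riesz measure satisfies the required inequality.
\end{proof}

\subsection{Two cut-offs at once}
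Fix an integer $\lambda\ge2$ and put $n=\lambda^4$. Let $\eps^1,\dots,\eps^n$ be
independent and uniformly distributed on $\mathcal E=\{-1,1\}^m$. Given vectors
$f\in\C^m$ and $b=(b_\eps)\in\C^{\mathcal E}$, we form the random vector
\[
B=(B_1,\dots,B_n),\qquad B_l=b_{\eps^l},
\]
and denote by $B^{(l)}$ the vector $B$ with the $l$th entry deleted. Put
\[
P_l=\lambda\,\cut(\eps^l\cdot f/\lambda,\,f),\qquad R_l=\cut(B_l,B^{(l)}).
\]
Thus, $P_l$ is the sum $\eps^l\cdot f$ truncated at the level $\lambda|f|$, and
$R_l$ is $B_l$ truncated at a level \emph{independent of} $\eps^l$.

\begin{lemma}\label{key}
If $M$ is a sufficiently large absolute constant, then the continuous function
\[
\Psi(f,b)=\E\Big[\re\sum_{l=1}^nP_lR_l
+M\lambda\,\Phi(f\otimes B)+M\lambda\,\Phi(f\otimes B^{(1)})\Big]
\]
is plurisubharmonic on $\C^m\times\C^{\mathcal E}$.
\end{lemma}

\begin{proof}
Let $f$ and $b$ be holomorphic in a disk, and put $\rho=\rho[f\otimes B]$ and
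$\rho_l=\rho[f\otimes B^{(l)}]$. The products $P_lR_l$ are smooth. By Lemma
\ref{psh}, it suffices to prove that
\begin{equation}\label{goal}
\E\sum_l|\lap(P_lR_l)|\lesssim\lambda\,(\E\rho+\E\rho_1)\quad\text{a.e.}
\end{equation}
If $f\equiv0$ or $B^{(l)}\equiv0$, then $P_lR_l\equiv0$ by (T1). So, after
discarding a discrete set, we may work at a point $z_0$ where $f\ne0$ and
$B^{(l)}\ne0$ in all the remaining terms.

Replacing $(f,b)$ by $(\varphi f,b/\varphi)$, where $\varphi$ is holomorphic and
zero-free, changes none of $P_lR_l$, $\rho$, $\rho_l$. Hence we may assume that
$|f|=1$ and $f'\perp f$ at $z_0$. From now on, everything is evaluated at this
point. Put
\[
\alpha=|f'|,\qquad \kappa=\kappa(f),\qquad
\Lambda=|(f\otimes B)'|=(\alpha^2|B|^2+|B'|^2)^{1/2}.
\]
We may assume that $\Lambda>0$, since otherwise all terms estimated below vanish.
The vector $f'\otimes B^{(l)}$ is orthogonal to $f\otimes\C^{n-1}$, and
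$|(f\otimes B^{(l)})'|\le\Lambda$. Together with \eqref{tensor}, this gives
\begin{equation}\label{lower}
\rho\ge\max\{\kappa,\kappa(B)\}^8\,\frac{\Lambda^2}{|B|},\qquad
\rho_l\ge\max\Big\{\kappa,\frac{\alpha|B^{(l)}|}{\Lambda}\Big\}^8\alpha^2|B^{(l)}| .
\end{equation}

Write $f=f_0+\kappa v_1$ and $f'=\alpha v_2$, where $f_0\in\mathcal R$ and
$|v_1|=|v_2|=1$. These vectors are not random. Put
\[
\gamma_l=1+|\eps^l\cdot f|+|\eps^l\cdot v_1|+|\eps^l\cdot v_2| .
\]
By Khintchine's inequality, $\E\gamma_l^{26}\lesssim1$. Moreover, $\gamma_l$ is
independent of $\rho_l$.

We apply Lemma \ref{cutoff} to $Z=(\eps^l\cdot f/\lambda,f)$. Here $|Z|\ge1$,
$\tau\le\gamma_l/\lambda$, and $|Z'|\le\alpha(1+\gamma_l/\lambda)$. Since
$(\eps^l\cdot f_0/\lambda,f_0)\in\mathcal R$, we have $\kappa(Z)\le\gamma_l\kappa$,
so that $\chi\le(2\gamma_l\kappa)^8$. Consequently,
\begin{equation}\label{P}
\begin{gathered}
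|P_l|\lesssim\lambda,\qquad |\partial P_l|\lesssim(\lambda+\gamma_l)\alpha,\\
|\bar\partial P_l|\lesssim\lambda^{-3}\gamma_l^{13}\kappa^8\alpha,\qquad
|\lap P_l|\lesssim\lambda^{-3}\gamma_l^{14}\kappa^8\alpha^2 .
\end{gathered}
\end{equation}

The Leibniz formula splits $\lap(P_lR_l)$ into four terms. Two of them are handled
directly by (T1), \eqref{lower}, and \eqref{P}:
\begin{gather*}
|R_l\,\lap P_l|\lesssim\lambda^{-3}\gamma_l^{14}\kappa^8\alpha^2|B^{(l)}|
\le\lambda^{-3}\gamma_l^{14}\rho_l,\\
|\bar\partial P_l\,\partial R_l|
\lesssim\lambda^{-3}\gamma_l^{13}\kappa^8\alpha\Lambda\frac{|B^{(l)}|}{|B|}
\le\lambda^{-3}\gamma_l^{13}\sqrt{\rho_l\rho}
\le\lambda^{-3}(\gamma_l^{26}\rho_l+\rho).
\end{gather*}
By (T2), the other two terms vanish unless $\kappa(B)\ge\frac12$. Assume this
inequality. Then $|B|\le2|B^{(l)}|$ by Lemma \ref{cutoff}, and
$\Lambda^2/|B|\lesssim\rho$ by \eqref{lower}. Put $\tau_l=|B_l|/|B|$ and
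$\nu=\alpha|B|/\Lambda\le1$. We have
\[
|P_l\,\lap R_l|\lesssim\lambda\tau_l^2\rho,\qquad
|\partial P_l\,\bar\partial R_l|\lesssim(\lambda+\gamma_l)\tau_l^2\alpha\Lambda
=(\lambda+\gamma_l)\,\nu\,\tau_l^2\frac{\Lambda^2}{|B|}.
\]
If $\gamma_l\nu\le\lambda$, the last quantity is $\lesssim\lambda\tau_l^2\rho$. If
$\gamma_l\nu>\lambda$, we use the bound $\rho_l\gtrsim\nu^8\alpha^2|B|$, which
follows from \eqref{lower}. It gives
\[
|\partial P_l\,\bar\partial R_l|\lesssim\gamma_l\alpha\Lambda
=\gamma_l\nu^{-1}\alpha^2|B|\lesssim\gamma_l\nu^{-9}\rho_l
\le\lambda^{-9}\gamma_l^{10}\rho_l .
\]

Since $\sum\tau_l^2=1$ and $n\lambda^{-3}=\lambda$, summation over $l$ yields
\[
\sum_l|\lap(P_lR_l)|\lesssim\lambda\rho+\lambda^{-3}\sum_l\gamma_l^{26}\rho_l .
\]
By independence and symmetry, $\E(\gamma_l^{26}\rho_l)\lesssim\E\rho_1$, and
\eqref{goal} follows.
\end{proof}

\subsection{End of the proof: duality}
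Let $f=(f_1,\dots,f_m)$ with $f_j\in A_L$ and $|f|\le1$, and put
$f_\eps=\eps\cdot f$. It suffices to verify Property (G) for integers
$\lambda\ge2$. For families of functions indexed by $\mathcal E$, we use the real
pairing and the two norms
\[
\langle g_\eps,v_\eps\rangle=\E\,\re\int g_\eps\overline{v_\eps}\,d\mu,\qquad
\|v\|_{(1)}=\int\E|v_\eps|\,d\mu,\qquad
\|v\|_{(2)}=\int(\E|v_\eps|^2)^{1/2}d\mu .
\]
Let $\mathcal N$ consist of the families $\overline{b_\eps}+k_\eps$, where
$b_\eps\in A_0$, $k_\eps\in L^1(\mu)$, and $\pi k_\eps=0$. By (D1), the annihilator
of $\mathcal N$ in $L^\infty(\mu)^{\mathcal E}$ is $(A_L)^{\mathcal E}$. The
subsets of $(A_L)^{\mathcal E}$ defined by $|g_\eps|\le1$ and by
$\E|h_\eps|^2\le1$ are convex and $w^*$-compact. Their support functions are the
distances to $\mathcal N$ in the norms $\|\cdot\|_{(1)}$ and $\|\cdot\|_{(2)}$,
respectively. So, by the separation theorem, we must show that
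\[
\langle f_\eps,v_\eps\rangle\lesssim
\lambda\dist_{(1)}(v,\mathcal N)+\lambda^{-1}\dist_{(2)}(v,\mathcal N),
\qquad v\in L^1(\mu)^{\mathcal E}.
\]
Choose almost optimal representatives of $v$ modulo $\mathcal N$ for the two norms,
and apply $\pi$ to both. This reduces the theorem to the following claim:
\emph{if $U_\eps,u_\eps\in L^1(\mu)$ and $U_\eps-u_\eps=\pi\overline{b_\eps}$ with
$b_\eps\in A_0$, then}
\begin{equation}\label{dual}
\langle f_\eps,u_\eps\rangle\lesssim\lambda r+\lambda^{-1}s,
\qquad\text{where } r=\|U\|_{(1)},\quad s=\|u\|_{(2)}.
\end{equation}

We substitute the functions $f$ and $b$ in $\Psi$. Since $\Psi(\,\cdot\,,0)=0$ and
$\int b\,d\mu=0$, Lemma \ref{key} and (D2) give
\begin{equation}\label{jensen}
\int\Psi(f,b)\,d\mu\ge0 .
\end{equation}
Let us estimate the integrand at a point $x$. Put
\[
V=(V_1,\dots,V_n),\qquad V_l=\pi\overline{B_l}=U_{\eps^l}-u_{\eps^l}.
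\]
For $\zeta\in L_x$ we have $\re(\zeta B_l)=\re(\zeta\overline{V_l})$. In
particular, $|\re(f\otimes B)|\le|V|$. So the two terms of $\Psi$ that involve
$\Phi$ are $\lesssim\lambda\,\E|V|$.

Next, we remove the cut-off from $R_l$. Note that $P_l\in L_x$ and
$|P_l|\lesssim\lambda$. Consider the map
\[
J(B)=(B_l-R_l)_{l\le n}=\big(B_l^5\,\Gamma(B)\big)_{l\le n}.
\]
By \eqref{gamma}, it is Lipschitz from $\ell^2_n$ to $\ell^1_n$ with an absolute
constant. The coordinates of $B^0=B-\overline V$ lie in the real-linear subspace
\[
\{w\in\C:\ \re(\zeta w)=0\text{ for all }\zeta\in L_x\},
\]
and hence so do the coordinates of $J(B^0)$. Therefore,
\[
\Big|\re\sum_lP_l(B_l-R_l)\Big|
=\Big|\re\sum_lP_l\big(J(B)-J(B^0)\big)_l\Big|\lesssim\lambda|V| .
\]

Put $p_\eps=\lambda\cut(f_\eps/\lambda,f)$, so that $P_l=p_{\eps^l}$ and
$\E\re\int P_lB_l\,d\mu=\langle p_\eps,U_\eps-u_\eps\rangle$ for every $l$. The
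preceding estimates turn \eqref{jensen} into
\[
n\,\langle p_\eps,u_\eps-U_\eps\rangle\lesssim\lambda\int\E|V|\,d\mu .
\]
Now $|V|\le\sum_l|U_{\eps^l}|+(\sum_l|u_{\eps^l}|^2)^{1/2}$, so the integral on the
right is at most $nr+\sqrt n\,s$. Since $n=\lambda^4$ and
$|p_\eps|\lesssim\lambda$, we obtain
\[
\langle p_\eps,u_\eps\rangle\lesssim\lambda r+\lambda^{-1}s .
\]
Finally, (T1) shows that $|f_\eps-p_\eps|\lesssim|f_\eps|^2/(\lambda|f|)$ where
$f\ne0$, and $f_\eps=p_\eps=0$ elsewhere. By Khintchine's inequality,
$(\E|f_\eps-p_\eps|^2)^{1/2}\lesssim\lambda^{-1}$, whence
$\langle f_\eps-p_\eps,u_\eps\rangle\lesssim\lambda^{-1}s$. This establishes
\eqref{dual} and completes the proof of Theorem \ref{main}. \qed

\end{document}
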